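\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\C}{\mathscr C}
\newcommand{\PP}{\mathscr P}
\newcommand{\D}{\mathbf D}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\lin}[1]{\langle #1\rangle}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\proj}{proj}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}}
\numberwithin{equation}{section}

\title[Blocks of regular semigroups]{Strongly quasi-hereditary algebras as blocks of regular semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Putcha, the algebra of a finite regular monoid is quasi-hereditary in characteristic zero. We prove a converse for all left or right strongly quasi-hereditary algebras. This class contains every algebra whose quiver is acyclic and every algebra of global dimension at most two. Each split $\QQ$-algebra in the class is Morita equivalent, after adding a semisimple direct factor, to the algebra of a finite aperiodic regular monoid. A connected complex algebra in the class is Morita equivalent to a block of a finite regular monoid if and only if its relations can be defined over a cyclotomic field.
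\end{abstract}
\maketitle

\section{Introduction}
Finite (von Neumann) regular semigroups are one of the basic sources of quasi-hereditary algebras in the sense of Cline, Parshall and Scott~\cite{CPS}. Putcha showed that, in characteristic zero, a principal series of the semigroup gives rise to a heredity chain of its algebra~\cite{Putcha}. Margolis and Steinberg developed the homological theory of these algebras in~\cite{MS}. They determined when all the standard modules are projective, calling such semigroups \emph{directed}, and they computed the quiver of a right regular band of groups, extending work of Saliola~\cite{Saliola}. Quivers, relations and global dimensions have since been found for many classes of monoids; see~\cite{MSbasic,MSS,Sbook,Stop}.

This work passes from the semigroup to the algebra. Our concern is the opposite direction: which quasi-hereditary algebras come from regular semigroups? One might expect them to be very special. A semigroup algebra has a basis closed under multiplication, whereas a typical algebra has relations with many terms and with coefficients that cannot be normalized away. Algebras given by zero relations and commutativity relations are contracted semigroup algebras~\cite[Section~19]{Ringelmin}, as are basic algebras of finite representation type over an algebraically closed field~\cite{BGRS}, but the semigroups that appear are in general far from regular. Among regular semigroups, the Morita types of the Munn algebras attached to a single $\mathscr J$-class are known~\cite{DP}, and band algebras have quiver presentations over the integers~\cite{Sband}. We know of no earlier result that realizes arbitrary relations in a block of a regular semigroup.

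In this paper we show that, for a large class of quasi-hereditary algebras, the only restriction is the field of definition. Following Ringel~\cite{Ringel}, call a quasi-hereditary algebra \emph{left strongly quasi-hereditary} if its left standard modules have projective dimension at most one. Every algebra with an acyclic quiver has such a structure, whatever its relations. So does every algebra of global dimension at most two~\cite{Tsukamoto}. Our main result, Theorem~\ref{main}, implies that \emph{if $A$ is a split $\QQ$-algebra that is left or right strongly quasi-hereditary, then there is a finite aperiodic regular monoid $S$ such that $\QQ S$ is Morita equivalent to $A\times\QQ^r$ for some $r$.} The equivalence respects standard modules. If cyclic maximal subgroups are allowed, then the algebras of this class defined over cyclotomic fields are obtained as direct factors. Over the complex numbers this is best possible, because every block of a finite monoid is defined over a cyclotomic field. In particular, the acyclicity of the quiver established in~\cite{MS} is the only constraint on the split rational algebra of a directed regular monoid, up to Morita equivalence and semisimple factors. We do not settle the problem for arbitrary quasi-hereditary algebras.

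The monoid is built from the bottom of the $\mathscr J$-order upwards, in the form of a category whose arrows factor uniquely as a split epimorphism followed by a split monomorphism. Higman's linearization trick converts linear combinations into sandwich matrices, provided that the homomorphisms involved are spanned by maps of sets. The difficulty is to arrange this in the presence of relations. We first show that it can be arranged on an isotypic component of a finite branched cover. Here we use the finite groups with which Auinger, Bitterlich and Otto solved the $F$-inverse cover problem~\cite{ABO}. We then remove the other isotypic components by a Borel construction. The room needed for that construction is created by a simplicial thickening of the category, which changes its algebra only by Morita equivalence and a semisimple factor.

\section{Preliminaries}
Throughout, $\mu$ is a finite group of complex roots of unity and $k=\QQ(\mu)$. The case $\mu=\{1\}$ is allowed. Algebras are finite dimensional, and modules are finitely generated right modules unless we say otherwise. We refer to~\cite{Sbook} for finite monoids and their representations. A monoid $S$ is \emph{regular} if $s\in sSs$ for all $s\in S$, and \emph{aperiodic} if its maximal subgroups are trivial. If $S$ is regular, the standard modules of the canonical quasi-hereditary structure on $kS$ are the modules $V\otimes_{kG_e}kR_e$. Here $e$ is an idempotent, $G_e$ its maximal subgroup, $R_e$ its $\mathscr R$-class and $V$ a simple $kG_e$-module~\cite{Putcha,MS}.

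Let $A$ be a split $k$-algebra. Choose orthogonal primitive idempotents $e_1,\ldots,e_n$ so that the $P_i=e_iA$ represent the indecomposable projective modules. Put
\[\varepsilon_j=e_1+\cdots+e_j,\qquad I_j=A\varepsilon_jA,\qquad \Delta_j=P_j/P_jI_{j-1},\]
and let $\PP_j$ be the category of finite direct sums of $P_1,\ldots,P_j$. The algebra is \emph{quasi-hereditary}, with standard modules $\Delta_j$, if $\End_A(\Delta_j)=k$ and $I_j/I_{j-1}$ is a direct sum of copies of $\Delta_j$ for all $j$. This notion is left-right symmetric, and the standard modules on one side determine those on the other~\cite{DRmod}. For $i\leq j$ the module $\Delta_i$ has a presentation by objects of $\PP_j$, and hence so does $I_j$. Therefore multiplication gives an isomorphism
\begin{equation}\label{strat}
A\varepsilon_j\otimes_{\varepsilon_jA\varepsilon_j}\varepsilon_jA\cong I_j.
\end{equation}
The algebra is left strongly quasi-hereditary when each left module $I_je_{j+1}$ is projective. Dualizing its inclusion into $Ae_{j+1}$ yields the following.

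\begin{Lemma}\label{reflect}
Suppose that $A$ is left strongly quasi-hereditary and $Q\in\PP_{j+1}$. Then there is a map $\varphi\colon Q\to Q'$ with $Q'\in\PP_j$ through which each map from $Q$ to an object of $\PP_j$ factors uniquely.
\end{Lemma}

A right module over a $k$-linear category $\C$ is a contravariant linear functor to vector spaces. We identify an object $c$ with the module $\C(-,c)$, and call direct sums of such modules \emph{free}. The category of projective modules is written $\proj\C$.

We shall enlarge categories by a familiar \emph{gluing} construction; compare~\cite{MV,DRcon,Shulman}. Let $\mathbf G$ be a category. Suppose given right $\C$-modules $Z_g$, covariant in $g\in\mathbf G$, left $\C$-modules $Y_g$, contravariant in $g$, and bimodule maps $Y_g\otimes_kZ_g\to\C$, written $y\otimes z\mapsto yz$. Assume that $(y\phi)z=y(\phi z)$ for all arrows $\phi$ of $\mathbf G$. Then the objects of $\mathbf G$ can be added to $\C$ by setting
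\[\Hom(c,g)=Z_g(c),\quad \Hom(g,c)=Y_g(c),\quad \Hom(g,h)=k\mathbf G(g,h)\oplus(Z_h\otimes_\C Y_g),\]
with the evident composition. If $\mathbf G$ is trivial and $Y$ is the dual of a projective module $V$, then the data amount to a homomorphism $Z\to V$. The result depends only on the isomorphism class of this homomorphism.

\section{Regular monoids and Reedy categories}
In this section we introduce the categories from which our monoids will be made, along with the elementary operations on them.

\subsection{Reedy categories}
The following is a version, with a distinguished basis, of the linear Reedy categories studied in~\cite{DS,CDK}.

\begin{Def}
A \emph{Reedy category} is a $k$-linear category $\C$ with a finite, totally ordered set of objects, together with finite subcategories $L,R$ of its underlying category, each containing all the objects, such that:
\begin{enumerate}
\item non-identity arrows of $L$ go strictly up in the order and non-identity arrows of $R$ go strictly down;
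\item the products $lr$, indexed by all $b$, $r\in R(a,b)$ and $l\in L(b,c)$, form a basis of $\C(a,c)$;
\item the \emph{monomials}, that is, $0$ and the arrows $\zeta lr$ with $\zeta\in\mu$, are closed under composition.
\end{enumerate}
\end{Def}

The full subcategory $\C_{<c}$ on the objects below $c$ is again a Reedy category. So is the quotient of $\C$ by the ideal generated by an initial segment of objects; this ideal is spanned by the products $lr$ that pass through the segment. Each object has exactly one indecomposable summand that is not a summand of a smaller object, and it occurs once. It follows by induction that every projective $\C$-module becomes free after adding a free module.

An \emph{$L$-set} $X$ is a contravariant functor from $L$ to finite sets. An element $x\in X(c)$ is a \emph{cell} of \emph{type} $c$, and the cells $xl$ are its \emph{faces}. We also use pointed $L$-sets, and regard an ordinary $L$-set as pointed by adjoining base points. The module $\lin X=kX\otimes_L\C$, in which base points are set equal to zero, has as a basis the elements $xr$ with $x$ a cell other than a base point and $r\in R$. A homomorphism $f\colon\lin X\to c$ is the same as a family of arrows $f(x)$ with $f(xl)=f(x)l$. We call $f$ \emph{monomial} if each $f(x)$ is a monomial. A cell $x$ is a \emph{retract} of $X$ if $f(x)=1$ for some monomial map $f$. We say that $X$ is \emph{ample} if every homomorphism from $\lin X$ to an object is a linear combination of monomial maps.

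The endomorphisms of $\lin X$ of the form $\sum_t x_tf_t$, with $f_t\colon\lin X\to b_t$ monomial and $x_t\colon b_t\to\lin X$ arbitrary, form a left ideal. If it contains the identity, we say that $X$ has a \emph{monomial dual basis}. In this case $X$ is ample, $\lin X$ is projective and the $b_t$ may be chosen among the types of the cells. Note that
\begin{equation}\label{criterion}
\text{$X$ has a monomial dual basis if }(1-\theta_1)\cdots(1-\theta_s)=0
\end{equation}
for some $\theta_1,\ldots,\theta_s$ in this left ideal.

All these notions have duals for \emph{$R$-sets}, which are covariant functors on $R$ and give left modules. A \emph{free} $L$-set $G$ is a disjoint union of $L$-sets $L(-,b)$; we write $G^*$ for the corresponding union of $R$-sets $R(b,-)$. A \emph{pairing} of an $R$-set $Y$ with an $L$-set $X$ is a family of arrows $yx$ of $\C$ with $(ry)(xl)=r(yx)l$. It is \emph{monomial} if all its values are monomials. It is \emph{perfect} if $\lin X$ is projective and the pairing identifies $\lin Y$ with its dual.

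Let $\partial c$ be the $L$-set of non-identity arrows of $L$ with target $c$, and let $\partial^*c$ be the $R$-set of non-identity arrows of $R$ with source $c$. Then $\lin{\partial c}$ is the submodule of $c$ spanned by the arrows that factor through smaller objects, and dually.

\begin{Lemma}\label{adjoin}
Let $\C$ be a Reedy category.
\begin{enumerate}
\item Gluing along a monomial pairing of an $R$-set $Y$ with an $L$-set $X$ gives a Reedy category with a new largest object $c$, for which $\partial c=X$ and $\partial^*c=Y$. Every Reedy category is built by a sequence of such steps.
\item Let $b<c$ and let $f\colon\lin{\partial c}\to b$ be monomial. Then $\C$ embeds in a Reedy category with the same objects and the same $L$, in which $R$ is enlarged by a free generator $y\colon c\to b$ satisfying $yl=f(l)$ for $l\in\partial c$. Dually, one can adjoin a free generator $b\to c$ to $L$.
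\end{enumerate}
\end{Lemma}
\begin{proof}
The space $\lin X\otimes_\C\lin Y$ has as a basis the elements $x\otimes y$ with $x$ and $y$ of the same type. Both assertions of (1) follow by comparing bases. For (2), rebuild the category one object at a time using (1). The non-identity arrows with source $a$ in the enlarged $R$ form the set induced from $\partial^*a$, together with a free set on $y$ if $a=c$. Hence the old pairing and $f$ determine a unique monomial pairing with $\partial a$.
\end{proof}

In either case of (2) we say that a generator is adjoined \emph{at $c$}. We carry $L$-sets and $R$-sets to the larger category by induction, without changing their names. This preserves monomial dual bases. It takes $\partial a$ and $\partial^*a$ to their new versions, except that one of $\partial c$ and $\partial^*c$ acquires a free summand.

\subsection{Models}
An $L$-set $X$ is a \emph{complex} if distinct arrows $l$ give distinct faces $xl$ of each cell $x$, and if any two cells with a common upper bound in the face order have a least one. It follows that two cells $x,x'$ with a common face have a greatest common face $x\wedge x'$.

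A complex remains a complex when a generator $b\to c$ is adjoined to $L$. Indeed, the effect is to place a separate copy of $L(-,b)$ below each cell $x$ of type $c$. To compute the join of a cell in this copy with a cell outside it, one replaces the former by $x$.

\begin{Def}
A \emph{model} is a Reedy category in which:
\begin{enumerate}
\item[(M1)] each arrow of $L$ has a left inverse and each arrow of $R$ has a right inverse;
\item[(M2)] each $L(-,c)$ is a complex;
\item[(M3)] each $\partial^*c$ has a monomial dual basis.
\end{enumerate}
\end{Def}

The inverses in (M1) can be taken to be monomials. For if $\sum_t\lambda_tg_tl=1$ with the $g_t$ monomials, then some $g_tl$ belongs to $\mu\cdot1$.

\begin{Prop}\label{monoid}
Let $\C$ be a model and let $\Lambda=\bigoplus_{b,c}\C(b,c)$ be its algebra. There is a finite regular monoid $S$, each of whose maximal subgroups is trivial or isomorphic to $\mu$, such that $\Lambda$ is a direct factor of $kS$. The standard modules belonging to this factor are the modules $c/\lin{\partial c}$. If $\mu$ is trivial, then $kS\cong\Lambda\times k^2$.
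\end{Prop}
\begin{proof}
The monomials, with all zeros identified, form a finite subsemigroup $S_0$ of $\Lambda$. Let $S$ be $S_0$ with an identity adjoined. By (M1), a monomial $\zeta lr$ passing through $c$ is regular and is $\mathscr J$-equivalent to $1_c$. The maximal subgroup at $1_c$ is $\mu$, and the $\mathscr R$-class of $1_c$ consists of the arrows $\zeta r$ with target $c$. The contracted algebra $k_0S_0$ has the identity $\sum_c1_c$, and so $kS\cong k_0S_0\times k^2$. The central action of $\mu$ splits $k_0S_0$ into factors indexed by the characters of $\mu$. The factor belonging to the inclusion $\mu\to k^\times$ is $\Lambda$, and inducing this character from $1_c$ gives $c/\lin{\partial c}$.
\end{proof}

\subsection{Linearization}
The next lemma is a form of Higman's trick~\cite{Higman}. It is the means by which arbitrary coefficients enter the sandwich matrices.

\begin{Lemma}\label{higman}
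Let $\beta_0$ be a monomial pairing of $Y$ with $X$, and let
\begin{equation}\label{pairing}
\beta(y,x)=\beta_0(y,x)+\sum_t\lambda_tg_t(y)f_t(x),
\end{equation}
where $\lambda_t\in k$ and the maps $f_t\colon\lin X\to\C(-,b_t)$ and $g_t\colon\lin Y\to\C(b_t,-)$ are monomial. Then there are a free $L$-set $G$ and a monomial pairing of $Y\sqcup G^*$ with $X\sqcup G$ extending $\beta_0$, with the following properties.
\begin{enumerate}
\item The pairing of $G^*$ with $G$ is perfect. The orthogonal complements project isomorphically to $\lin Y$ and $\lin X$, and the pairing between them is $\beta$.
\item Each generator of $G$ pairs to an identity arrow with a generator of $G^*$, and conversely.
\item Each $f_t$ is given by pairing with a generator of $G^*$, and each $g_t$ by pairing with a generator of $G$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Every element of $k$ is a sum of elements $\zeta\lambda$ with $\zeta\in\mu$ and $\lambda\in\{1,-1,-\frac12,-\frac13,\ldots\}$. Absorbing $\zeta$ into $f_t$, we may assume that each $\lambda_t$ lies in this set. We keep the original $f_t,g_t$ in the list by adding two terms with coefficients $1$ and $-1$.

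There is an invertible matrix $E_t$ of zeros and ones such that the $(1,2)$-entry of $E_t^{-1}$ is $-\lambda_t$. For $\lambda_t=1$ take $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For $\lambda_t=-1/N$ take the matrix of size $N+1$ with zeros on the diagonal and ones elsewhere. For each $t$, give $G$ and $G^*$ a block of generators of type $b_t$, paired by $E_t$. Let the second generator of this block of $G^*$ pair with $X$ by $f_t$, and let the first generator of this block of $G$ pair with $Y$ by $g_t$. All remaining pairings involving a new generator are zero. The pairing on the orthogonal complements is the Schur complement, which is~\eqref{pairing}.
\end{proof}

Call an object $c$ \emph{inessential} if there is an endomorphism $e$ of $c$, lying in the ideal generated by the smaller objects, with $el=l$ for all $l\in\partial c$ and $re=r$ for all $r\in\partial^*c$. This holds if the pairing of $\partial^*c$ with $\partial c$ is perfect over $\C_{<c}$: take $e$ to be the element of $\lin{\partial c}\otimes\lin{\partial^*c}$ corresponding to the identity. The property persists when generators are adjoined at other objects.

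\begin{Cor}\label{inessential}
If $\partial c$ and $\partial^*c$ have monomial dual bases, then $c$ can be made inessential by adjoining generators at $c$.
\end{Cor}
\begin{proof}
We work over $\C_{<c}$. The pairing is a map $\beta_0\colon U\to V$ of projective modules, where $U=\lin{\partial c}$ and $V$ is the dual of $\lin{\partial^*c}$. Choose $P$ so that $U\oplus P$ and $V\oplus P$ are both free. Add to $\partial c$ a free set with module $V\oplus P$, add to $\partial^*c$ a free set dual to $U\oplus P$, and extend $\beta_0$ by zero. The isomorphism
\[U\oplus(V\oplus P)\longrightarrow V\oplus(U\oplus P),\qquad (u,v,p)\longmapsto(\beta_0u+v,u,p)\]
differs from $\beta_0$ by blocks each of which has one of the new free modules as its source or target. By ampleness it has the form~\eqref{pairing}. Lemma~\ref{higman} now provides a perfect monomial pairing. It is realized by adjoining first the new generators of $L$ and then those of $R$.
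\end{proof}

\section{The thickening of a model}
Fix a non-empty model $\C$. Number its objects in increasing order by $\deg c\in\{0,\ldots,d\}$. Our aim is to give every object the additional faces of a large simplex, without changing the module category except by a semisimple factor.

\subsection{Adjoining cone points}
Let $\D$ be the category of the sets $[p]=\{0,\ldots,p\}$, $p\geq0$, with the order-preserving maps that fix $0$. Let $\D_+$ be the subcategory of maps $\phi$ with $\phi^{-1}(0)=\{0\}$. It contains the injections, and we identify it with the category of the ordered sets $\{1,\ldots,p\}$. For $\phi\colon[p]\to[q]$ in $\D$, define $\phi^+\colon[p+1]\to[q+1]$ in $\D_+$ by $\phi^+(i+1)=\phi(i)+1$. Define $\sigma\colon[p+1]\to[p]$ and $\delta\colon[p]\to[p+1]$ by $\sigma(i)=i-1$ and $\delta(i)=i+1$ for $i\geq1$. Then
\begin{equation}\label{identities}
\sigma\phi^+=\phi\sigma,\qquad \sigma\delta=1=\sigma^+\delta,\qquad \phi^+\delta=\delta\phi\ \text{ if }\phi\in\D_+.
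\end{equation}

Order the pairs $(c,p)$ lexicographically by $(p+\deg c,\deg c)$. Note that $(b,p+1)<(c,p)$ whenever $b<c$. In the next statement we allow a Reedy category to have infinitely many objects, each with finitely many predecessors.

\begin{Prop}\label{cones}
There is a Reedy category $(\C',L',R')$ with objects $(c,p)$, together with functors $\C\times\D_+\to\C'$ and $R\times\D\to\C'$ that agree on $R\times\D_+$, the first being linear in $\C$, such that the following hold.
\begin{enumerate}
\item $R'$ is the product of $R$ with the category of surjections in $\D$.
\item The arrows of $L$ and the injections give arrows of $L'$. Thus for an $L$-set $X$ we can form the $L'$-set $\Phi_pX$, the colimit of the sets $L'(-,(b,p))$ over the cells $x\in X(b)$.
\item The arrows $\hat l=\sigma l\colon(b,p+1)\to(c,p)$ with $l\in\partial c$ belong to $L'$. They embed $\Phi_{p+1}\partial c$ in $L'(-,(c,p))$, and the complement of the image consists of the injections $(c,q)\to(c,p)$.
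\end{enumerate}
\end{Prop}
\begin{proof}
Let $c$ be the largest object and suppose that $\C_{<c}'$ has been constructed. We glue to it the category $\D$. Put $Z_p=\lin{\Phi_{p+1}\partial c}$, with $\phi\in\D$ acting as $\phi^+$. Each $l\in\partial c$ gives a generator $\hat l$ of $Z_p$. Setting $\widehat{lr}=\hat lr$ and extending linearly, we obtain $\hat f\in Z_p(b,p+1)$ for all $f\in\C(b,c)$ with $b<c$, and $\widehat{fg}=\hat fg$ for $g$ in $\C_{<c}$. Let $Y_p$ be the colimit of the left modules $\C_{<c}'((a,p),-)$ over the arrows $r\colon c\to a$ of $\partial^*c$. It is contravariant in $\D$. It is also the module attached to the $R'$-set of pairs consisting of an arrow of $\partial^*c$ and a surjection with source $[p]$.

Define the pairing by $r\cdot\hat f=\sigma\circ(rf)$. This is well defined because $\sigma$ commutes with $R$. It is compatible with $\D$ because
\[\sigma(rf)\phi^+=\sigma\phi^+(rf)=\phi\sigma(rf).\]
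In the glued category, define $L'$ and $R'$ by (1) and (3). They are closed under composition, since $\phi^+$ is injective when $\phi$ is. The Reedy axioms follow as in Lemma~\ref{adjoin}(1), using the unique factorization of an arrow of $\D$ as a surjection followed by an injection.

Send $r\in\partial^*c$ to the corresponding generator of $Y_p$, and send $f\in\C(b,c)$, for $b<c$, to $\hat f\delta$. We have $r\hat f\delta=\sigma\delta(rf)=rf$, and so this defines a functor on $\C$. By~\eqref{identities}, it commutes with $\D_+$ and satisfies $\sigma l=\hat l\sigma^+\delta=\hat l$.
\end{proof}

An \emph{ordered} simplicial complex $K$ is a finite simplicial complex with a partial order on its vertices that is total on each simplex. Write $\Phi_KX$ for the colimit of the sets $\Phi_{|s|}X$ over the simplices $s$ of $K$, including the empty one.

Suppose that $X$ is a complex. Then the cells of $\Phi_KX$ are the pairs $(x,T)$ in which $x$ is a cell of $X$, say of type $b$, and $T$ is the union of a chain of cells strictly above $x$ and a simplex of $K$. Either may be empty. Such a pair has type $(b,|T|)$, where $T$ is ordered by listing the chain first. Distinct arrows give distinct faces, and
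\begin{equation}\label{faces}
(x',T')\leq(x,T)\iff x'\leq x\ \text{ and }\ T'\subseteq T\cup X_{\leq x}.
\end{equation}
This follows by induction on the largest type of a cell. For $X=L(-,c)$ and $K$ a simplex, apply Proposition~\ref{cones}(3), naming the extra vertex of $\Phi_{p+1}\partial c$ after the top cell of $X$. The general case is obtained by taking unions.

From now on fix $M\geq d+2$ and replace $\C'$ by its full subcategory on the objects $(c,p)$ with $p\leq M$. This is a Reedy category, as $R'$ does not increase $p$. Call $(c,p)$ \emph{small} if $p<M$. We only consider simplicial complexes of dimension less than $M$. For them, the effect on $\Phi_KX$ is to discard the cells with $|T|>M$. By~\eqref{faces}, an arrow of $L'$ into $(c,M)$ either belongs to $L$ or factors through a proper injection, but not both.

\begin{Lemma}\label{joins}
If $X$ is a complex, then so is $\Phi_KX$.
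\end{Lemma}
\begin{proof}
Consider cells $(x_1,T_1)$ and $(x_2,T_2)$ with a common upper bound. For $x\geq x_1,x_2$ put $U_x=(T_1\cup T_2)\setminus X_{\leq x}$, and call $x$ admissible if $(x,U_x)$ is a cell. If $(x,T)$ is a common upper bound, then $U_x\subseteq T$ and so $x$ is admissible.

Let $x,x'$ be admissible. If $v\in U_x\setminus U_{x'}$ and $v'\in U_{x'}\setminus U_x$, then $x<v\leq x'<v'\leq x$, which is absurd. Hence $U_{x\wedge x'}=U_x\cup U_{x'}$ is one of $U_x$ and $U_{x'}$, and $x\wedge x'$ is admissible. Thus there is a least admissible cell $x_0$, and $(x_0,U_{x_0})$ is the join by~\eqref{faces}.
\end{proof}

\subsection{Splitting off the small objects}
We need the normalization idempotent of the Dold--Kan correspondence. Let $\kappa_i\colon[p]\to[p]$ send $i$ to $i-1$ and fix the other elements, and put
\[\eta_p=(1-\kappa_p)\cdots(1-\kappa_1).\]
Then $1-\eta_p$ is a linear combination of non-bijective arrows of $\D$. Moreover, $\eta_p\phi=0$ if $\phi$ is not surjective, and $\phi\eta_p=0$ if $\phi$ is not injective.

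\begin{Lemma}\label{retractions}
After adjoining generators at small objects, we may assume the following.
\begin{enumerate}
\item If $X$ is a complex and $1\leq p\leq M$, then $\Phi_pX$ has a monomial dual basis, and its generating cells (those coming from the cells of $X$) are retracts.
\item If $p<M$, then $\partial(c,p)$ has a monomial dual basis and each $\hat l$ has a left inverse.
\end{enumerate}
\end{Lemma}
\begin{proof}
By induction on $c$ we construct monomials $\rho_l\colon(c,p)\to(b,p)$, for $l\in L(b,c)$ and $1\leq p\leq M$. They will commute with all injections of the form $\phi^+$, and will satisfy $\rho_1=1$ and
\begin{equation}\label{rho}
\rho_ll'=\begin{cases}a\rho_{a'}&\text{if }l\wedge l'=la=l'a',\\ 0&\text{if $l$ and $l'$ have no common face.}\end{cases}
\end{equation}
Suppose that this has been done for all types occurring in a complex $X$, and let $x\in X(b)$. The right hand side of~\eqref{rho}, with cells $x,x'$ in place of $l,l'$, defines arrows $\rho_x(x')$. By~\eqref{rho} these satisfy $\rho_x(x')l=\rho_x(x'l)$. We thus get a monomial map $\rho_x\colon\lin{\Phi_pX}\to(b,p)$ that commutes with the injections $\phi^+$ and sends $x$ to $1$.

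For the inductive step take $X=\partial c$ and $l\in\partial c(b)$. For $p=0,\ldots,M-1$ in turn, adjoin a generator $y_l\colon(c,p)\to(b,p+1)$. On $\Phi_{p+1}\partial c$ it is to agree with $\rho_l$. On a proper injection $\phi$ it is to take the value $\phi^+y_l$, where this $y_l$ is one adjoined earlier. These values respect faces, since $\phi$ acts on $\Phi_{\bullet+1}\partial c$ as $\phi^+$, and $\phi^+$ commutes with $\rho_l$. Now put $\rho_l=y_l\sigma$. It commutes with the injections $\phi^+$ by~\eqref{identities}. For $l'\neq1$ we have $\rho_ll'=y_l\hat{l'}$, which gives~\eqref{rho}; the cases $l=1$ and $l'=1$ are trivial. This completes the induction, and shows that $y_l\hat l=1$.

For a complex $X$, the endomorphism $x\rho_x$ of $\lin{\Phi_pX}$ fixes $x$ and maps the submodule generated by any cell $x'$ of $X$ into itself. Therefore
\begin{equation}\label{product}
\prod_{x}(1-x\rho_x)=0,
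\end{equation}
the product being taken over all cells of $X$ in any order. Now (1) follows from~\eqref{criterion}.

If $p<M$, left multiplication by $\eta_p$ kills the proper injections and so maps $\lin{\partial(c,p)}$ into $\lin{\Phi_{p+1}\partial c}$. By~\eqref{product}, this submodule is killed by $\prod_l(1-\hat ly_l)$. Both $1-\eta_p$ and the $\hat ly_l$ are combinations of monomials passing through smaller objects. Hence~\eqref{criterion} applies once more.
\end{proof}

\begin{Lemma}\label{coboundary}
After adjoining further generators at small objects, we may assume that $\partial^*(c,p)$ has a monomial dual basis for all $p\leq M$.
\end{Lemma}
\begin{proof}
Free summands do no harm, so it suffices to treat the set induced from the original $\partial^*(c,p)$. Its generators are the non-identity arrows $r\psi$ with $r\in R$ and $\psi$ a surjection. By (M3) there are objects $b_t<c$, monomial maps $u_t\colon\lin{\partial^*c}\to\C(b_t,-)$ and arrows $g_t\colon c\to b_t$ with $\sum_tu_t(r)g_t=r$ for all $r\in\partial^*c$.

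For $q=0,\ldots,M-1$ in turn, adjoin to $L'$ a generator $\hat u_t\colon(b_t,q+1)\to(c,q)$ with
\[(r\psi)\hat u_t=\psi\sigma u_t(r)\quad(r\neq1),\qquad \psi\hat u_t=\hat u_t\psi^+\quad(\psi\neq1).\]
These values respect the action of $R'$, because $r\hat u_t\psi^+=\sigma u_t(r)\psi^+=\psi\sigma u_t(r)$. For every $p\leq M$, define arrows with source $(b_t,p)$ by
\[U_t(r\psi)=\psi u_t(r)\quad(r\neq1),\qquad U_t(\psi)=\hat u_t\circ(\psi^+\delta)\quad(\psi\neq1).\]
Here $\psi^+\delta$ is a single arrow of $\D_+$ between sets $[p]$ and $[q+1]$ with $q<p$, so it is available even if $p=M$. Since $r\hat u_t\psi^+\delta=\sigma\psi^+\delta u_t(r)=\psi u_t(r)$, the map $U_t$ is a monomial map on $\partial^*(c,p)$.

The endomorphism $\theta=\sum_tU_t(-)g_t$ fixes each $r\in\partial^*c$. Right multiplication by $\eta_p$ kills the proper surjections and commutes with $R$, so its image lies in the submodule generated by these $r$. This submodule is killed by $1-\theta$, and the dual of~\eqref{criterion} applies.
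\end{proof}

Now use Corollary~\ref{inessential} to make every small object inessential. Then factor out the ideal generated by the objects $(c,p)$ with $p+\deg c<M$. We call the resulting Reedy category $(\C^\sharp,L^\sharp,R^\sharp)$ the \emph{thickening} of $\C$ of height $M$. From now on $\Phi_KX$ denotes the corresponding $L^\sharp$-set. The quotient only discards the cells whose types lie in an initial segment. Hence Lemmas~\ref{joins}--\ref{coboundary} remain valid, and in addition
\begin{equation}\label{vanish}
\Phi_pX=\emptyset\quad\text{if }p+d<M,\text{ and in particular if }p\leq1.
\end{equation}

Let $\Theta c$ be the quotient of the module $(c,M)$ by the images of the proper injections. This is a functor of $c\in\C$, and we extend it to a right exact functor on modules. For a pointed $L$-set $X$, let $\Theta X$ be the pointed $L^\sharp$-set with the same cells, a cell of type $c$ now having type $(c,M)$. The arrows of $L$ act as before, and all other arrows of $L^\sharp$ send every cell to the base point. Then $\lin{\Theta X}=\Theta\lin X$.

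\begin{Thm}\label{thick}
The thickening $\C^\sharp$ is a model. For some $r$ there is an equivalence
\[\proj\C\times\proj k^r\longrightarrow\proj\C^\sharp\]
that is given by $\Theta$ on the first factor. For an object $z$ of $\C^\sharp$, the module $z/\lin{\partial z}$ is $\Theta(c/\lin{\partial c})$ if $z=(c,M)$, and it belongs to the second factor if $z$ is small.
\end{Thm}
\begin{proof}
Conditions (M2) and (M3) follow from Lemmas~\ref{joins} and~\ref{coboundary}. We check (M1) on generators, before passing to the quotient. It holds for the arrows of $L$ and $R$, for the injections and surjections of $\D$, and for the $\hat l$. A generator adjoined to $L'$ at a small object $z$ embeds its source as a direct summand of $\lin{\partial z}$. As $z$ is inessential, $\lin{\partial z}$ is a direct summand of $z$. So the generator has a left inverse. Generators adjoined to $R'$ are handled dually.

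Put $\epsilon_z=\eta_M$ if $z=(c,M)$. If $z$ is small, put $\epsilon_z=1-e$, with $e$ as in the definition of an inessential object. In both cases $\epsilon_z$ is an idempotent and $1-\epsilon_z$ lies in the ideal generated by the smaller objects. Consequently, the images of the $\epsilon_z$ generate $\proj\C^\sharp$ under direct sums and summands. The image of $\eta_M$ on $(c,M)$ is isomorphic to $\Theta c$.

Let $l\in L^\sharp$ have target $z$. If $z$ is small, then $\epsilon_zl=0$ unless $l=1$. If $z=(c,M)$, then $\epsilon_zl=0$ unless $l\in L$. Indeed, no generators were adjoined at the objects $(b,M)$, and so every other $l$ factors through a proper injection. Dually, for $r\in R^\sharp$ with source $z$, we have $r\epsilon_z=0$ unless $r=1$, or $z=(c,M)$ and $r\in R$.

It follows that for small $z$ the image of $\epsilon_z$ has endomorphism ring $k$, and admits no non-zero maps to or from the image of any other $\epsilon_{z'}$. It also follows that $\C(b,c)\to\Hom(\Theta b,\Theta c)$ is onto. This map is injective because the products $lr$ with $l\in L$ and $r\in R$ are part of a basis of $\Theta c$. This proves the equivalence. The last assertion is clear from the definitions.
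\end{proof}

\section{Covers and the Borel construction}
Let $\C$ be a non-empty model and let $X$ be a pointed $L$-set. We show in this section that, after thickening, $X$ can be replaced by an ample complex at the cost of a projective summand.

\subsection{Covers}
A \emph{cover} of $X$ consists of an $L$-set $\til X$ with an action of a finite group $\Gamma$, a character $\chi\colon\Gamma\to\{\pm1\}$, and a pointed map $\til X\to X$ that takes the $\chi$-eigenspace $\lin{\til X}^\chi$ isomorphically to $\lin X$. The cover is \emph{ample} if each homomorphism from $\lin{\til X}^\chi$ to an object is a linear combination of restrictions of monomial maps.

\begin{Lemma}\label{covers}
Every pointed $L$-set has a cover. A complex all of whose cells are retracts has an ample cover.
\end{Lemma}
\begin{proof}
For the first assertion take $X\vee X$, treating its base points as ordinary cells. Use the involution that exchanges the two copies, the sign character, and the map that collapses the second copy.

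Now let $X$ be a complex whose cells are retracts, and let $f\colon\lin X\to c$ be a homomorphism. Write $\Omega(b)$ for the finite set of monomials $b\to c$, including zero. Since $k$ is a direct factor of $\QQ\mu$, the evaluation map $\QQ\Omega(b)\to\C(b,c)$ has a $\QQ$-linear section that is natural with respect to $L$. By adjusting the coefficient of the zero monomial, we may take its values to have coefficient sum $0$. Thus $f$ lifts to a family $\nu_x\in\QQ\Omega(b)$, for $x\in X(b)$, with $\nu_{xl}=\nu_xl$.

Let $\omega_x\in\QQ\Omega(b)$ be the formal sum of the elements $g(x)$, as $g$ runs over all monomial maps $\lin X\to c$. This family also respects faces, and its coefficient sum does not depend on $x$. All its coefficients are positive, because $x$ is a retract. Hence $a\nu+a'\omega$ has non-negative integer coefficients for suitable positive integers $a,a'$. So $\Hom(\lin X,c)$ is spanned by maps $f$ having a lift $\nu$ in which every $\nu_x$ is a multiset of one and the same size $N\geq1$.

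For such an $f$, form the $L$-set of pairs consisting of a cell $x$ and an ordering $(t_1,\ldots,t_N)$ of $\nu_x$. The symmetric group acts transitively on the cells over each $x$. So this is a cover with trivial character, and the invariant element over $x$ is the average of the cells over $x$. The first coordinate $t_1$ is a monomial map, and its value on this average is $f(x)/N$. The fibre product over $X$ of these covers, for finitely many $f$ spanning all the spaces $\Hom(\lin X,c)$, is an ample cover.
\end{proof}

To turn covers into complexes we use the main lemma of~\cite{ABO}, in the following form. A path may traverse edges in either direction, and its value in a group generated by the edges is the corresponding product of generators and their inverses.

\begin{Thm}[Auinger--Bitterlich--Otto]\label{abo}
For each finite connected oriented graph there is a finite group $H$, with generators indexed by the edges, such that:
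\begin{enumerate}
\item every automorphism of the graph induces an automorphism of $H$;
\item if two paths from $u$ to $v$ have the same value in $H$, then this is also the value of a path from $u$ to $v$ that uses only edges common to both.
\end{enumerate}
\end{Thm}

In~\cite{ABO} it is shown that each element of $H$ has a least set of generators in terms of which it can be written, and that the value of a path is represented by a path with the same endpoints using only these generators. This gives (2).

\begin{Lemma}\label{sparse}
In both parts of Lemma~\ref{covers}, the cover can be taken to be a complex.
\end{Lemma}
\begin{proof}
Let a finite group $\Gamma$ act on an $L$-set $Y$. It suffices to find a complex $Y'$ with an action of a finite group $\Gamma'$ and a normal subgroup $\Gamma_0$, with compatible identifications $\Gamma'/\Gamma_0=\Gamma$ and $Y'/\Gamma_0=Y$. For then $\lin{Y'}^{\Gamma_0}\cong\lin Y$, and monomial maps on $Y$ pull back to $Y'$. We proceed in two steps of this kind.

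Let $\Sigma$ be a large finite set and let $J(c)$ be the set of injections into $\Sigma$ of the set of arrows of $L$ with target $c$. By (M2), $J$ is an $L$-set, and the symmetric group of $\Sigma$ is transitive on each $J(c)$. Replacing $Y$ by $Y\times J$, we may assume that distinct arrows give distinct faces of each cell. By (M2) again, any two faces of a cell $x$ now have a join in $Y_{\leq x}$. If $x\leq x'$, they have the same join in $Y_{\leq x'}$.

Let $\mathcal E$ be the graph whose vertices are the cells, with an edge from $y$ to $x$ whenever $y<x$. Make it connected by adding one vertex with an edge to each of the others. Let $\mathcal E_y$ be the induced subgraph on the cells $x\geq y$, which is connected. Take $H$ from Theorem~\ref{abo} and form the covering graph with vertices $(x,h)$, in which an edge $e$ from $y$ to $x$ lifts to edges from $(y,h)$ to $(x,he)$. The group $H\rtimes\Gamma$ acts on it. A cell of $Y'$ is a pair $(y,\kappa)$, with $y$ a cell of $Y$ and $\kappa$ a component of the preimage of $\mathcal E_y$. Its face along $l$ is $(yl,\kappa')$, where $\kappa'$ is the component containing $\kappa$. Then $Y'/H=Y$.

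Suppose that $(x,\kappa)$ is an upper bound of $(y_1,\kappa_1)$ and $(y_2,\kappa_2)$. Let $z$ be the join of $y_1,y_2$ in $Y_{\leq x}$, and let $(z,\lambda)$ be the face of $(x,\kappa)$ over $z$. It too is an upper bound. Let $(x',\kappa')$ be any other, and choose vertices $(x,h)\in\kappa$ and $(x',h')\in\kappa'$. Both vertices lie in $\kappa_1$ and in $\kappa_2$. So $h^{-1}h'$ is the value of a path from $x$ to $x'$ in $\mathcal E_{y_1}$, and also of one in $\mathcal E_{y_2}$. By Theorem~\ref{abo} it is the value of such a path in $\mathcal E_{y_1}\cap\mathcal E_{y_2}$. The join of $y_1,y_2$ below the current vertex does not change along this path, which therefore lies in $\mathcal E_z$. Hence $(z,\lambda)\leq(x',\kappa')$, and $Y'$ is a complex.
\end{proof}

\subsection{The Borel construction}
We next pass from a cover to a complex whose module contains, apart from a projective summand, only the desired eigenspace.

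\begin{Prop}\label{borel}
Let $(\til X,\Gamma,\chi)$ be a cover of $X$ with $\til X$ a complex. There are a thickening $\C^\sharp$, a complex $W$ over $L^\sharp$ all of whose cells are retracts, and a pointed map $q\colon W\to\Theta X$ such that $\lin W\to\Theta\lin X$ is a split epimorphism with projective kernel. If the cover is ample, then $W$ is ample.
\end{Prop}
\begin{proof}
Embed $\Gamma$ in a unitary group $U(t)$ and choose $a$ with $2a>d$. Then $\Gamma$ acts freely on the Stiefel manifold of orthonormal $t$-frames in $\CC^{t+a}$. This manifold is $2a$-connected, and the action preserves its orientation. Let $\Gamma$ act on the sphere $S^{2a}$ by the scalars $\chi(\gamma)$. The product is a closed $d$-connected manifold of dimension $m>d$, with a free action of $\Gamma$ whose orientation character is $\chi$.

Triangulate the quotient finely, lift the triangulation and subdivide it barycentrically. We obtain the order complex $K$ of a graded $\Gamma$-poset, in which each vertex is at edge distance at least $4$ from its other translates. By Poincar\'e duality, the chain complex $C=C(K;k)$ satisfies
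\begin{equation}\label{homology}
H_m(C)\cong\chi,\qquad H_i(C)=0\quad(m-d\leq i<m).
\end{equation}
Take the thickening of height $M=m+1$. Put $\til W=\Phi_K\til X$ and $W=\til W/\Gamma$, where $\Gamma$ acts diagonally.

Each cell of $\til W$ has a \emph{carrier}, the smallest simplex of $K$ over which it lies. The carrier is non-empty by~\eqref{vanish}, and it contains the carriers of all faces of the cell. Suppose that $w_1,w_2$ have a common upper bound, and that $w_1,\gamma w_2$ do also. Then a vertex of the carrier of $w_2$ is at distance at most $2$ from its image under $\gamma$, whence $\gamma=1$. Together with Lemma~\ref{joins}, this shows that $W$ is a complex.

We now compute $\lin W$. By the Dold--Kan correspondence~\cite[Section~8.4]{Weibel}, $m$-truncated simplicial vector spaces are equivalent to chain complexes in degrees $0,\ldots,m$. So there is a right exact functor $\Psi$ on such chain complexes with $\Psi(C(K';k))=\lin{\Phi_{K'}\til X}$, naturally for order-preserving simplicial maps between ordered complexes $K'$ of dimension at most $m$. Let $k[i]$ denote $k$ placed in degree $i$; it is the chain complex of an $i$-simplex modulo its boundary. Thus $\Psi(k[m])=\Theta\lin{\til X}$, while $\Psi(k[i])=0$ for $i<m-d$ by~\eqref{vanish}. For $i<m$, let $D_i$ be the acyclic complex $k\to k$ in degrees $i+1,i$. It is a summand of the chain complex of an $(i+1)$-simplex, so $\Psi(D_i)$ is projective by Lemma~\ref{retractions}.

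By Maschke's theorem, $C$ is the equivariant direct sum of its homology and an acyclic complex $C_0$. Taking coinvariants and using~\eqref{homology}, we get
\[\lin W=W_0\oplus P,\qquad W_0=(\chi\otimes\Theta\lin{\til X})_\Gamma,\qquad P=\Psi(C_0)_\Gamma,\]
and $P$ is projective.

Fix an $m$-simplex $\tau_0$. Collapsing all other simplices gives a chain map $C\to k[m]$, and a pointed map $\til q\colon\til W\to\Theta\til X$ that is supported on the cells with carrier $\tau_0$. Therefore $q_0=\sum_\gamma\til q\gamma$ is a pointed map $W\to\Theta\til X$. On $W_0$ it is induced by $\pm\sum_\gamma\chi(\gamma)\gamma$, so it takes $W_0$ isomorphically to $\Theta(\lin{\til X}^\chi)$. Its composite $q$ with $\Theta\til X\to\Theta X$ is as required.

It remains to construct monomial maps on $W$. Call a monomial map $g$ on $\til W$ \emph{local} if, for each cell $w$, there is at most one $\gamma$ with $g(\gamma w)\neq0$. In this case $\sum_\gamma g\gamma$ is a monomial map on $W$. For an $i$-simplex $\tau=(v_0<\cdots<v_i)$ of $K$, define an order-preserving function on the vertices by
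\[\phi_\tau(v)=|\{j\mid v_j\leq v\}|\in\{0,\ldots,i+1\}.\]
If $i<m$, regard $\phi_\tau$ as a simplicial map to the $(i+1)$-simplex. It induces a map $\lin{\til W}\to\lin{\Phi_{i+2}\til X}$. By~\eqref{vanish}, this map kills each cell whose carrier has no vertex $v\geq v_0$. Such a vertex is at distance at most $1$ from $v_0$. By our choice of $K$, the composite with any monomial map on $\Phi_{i+2}\til X$ is therefore local.

Let $s$ be an $m$-simplex and let $\tau$ be $s$ without its first vertex. Then $\phi_\tau$ maps $s$ isomorphically to the $m$-simplex. All cells of $\Phi_M\til X$ are retracts, by Lemma~\ref{retractions} and (M1). Hence each cell over $s$ is sent to an identity by a local map. As $K$ is pure, all cells of $W$ are retracts.

Chain maps $C\to D_i$ correspond to $i$-cochains. The pullback under $\phi_\tau$ of the cochain dual to the face $\{1,\ldots,i+1\}$ takes the value $1$ on $\tau$. It vanishes on a simplex $(v_0'<\cdots<v_i')$ unless $v_j'\geq v_j$ for all $j$. By triangularity these pullbacks span the $i$-cochains. So each chain map $C\to D_i$ is a sum of maps that factor through the $\phi_\tau$. Now $C_0$ is a direct sum of complexes $D_i$, and $\Phi_{i+2}\til X$ is ample. It follows that any homomorphism from $\lin{\til W}$ to an object that factors through the projection to $\Psi(C_0)$ is a linear combination of local maps. Averaging over $\Gamma$, we conclude that every homomorphism from $\lin W$ to an object that vanishes on $W_0$ is a linear combination of monomial maps.

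Next let $f\colon\lin{\til X}\to c$ be monomial. For each simplex $s$, regard the restriction of $\phi_{\tau_0}$ to $s$ as an arrow $[\,|s|\,]\to[M]$ of $\D$. The composites
\[\lin{\Phi_{|s|}\til X}\xrightarrow{\ f\ }(c,|s|)\xrightarrow{\ \phi_{\tau_0}\ }(c,M)\]
fit together into a monomial map $g$ on $\til W$, which is local for the same reason as before. Since the poset is graded, $\tau_0$ is the only simplex for which the arrow to $[M]$ is surjective. Hence the composite of $g$ with the projection $(c,M)\to\Theta c$ is $\Theta f\circ\til q$. Consequently, $\Theta f\circ q_0$ factors through the monomial map $\sum_\gamma g\gamma$.

Finally, suppose that the cover is ample, and let $h$ be a homomorphism from $\lin W$ to an object $z$. By Theorem~\ref{thick}, the restriction of $h$ to $W_0$ agrees with that of a sum of maps $a\circ\Theta f\circ q_0$, with $f\colon\lin{\til X}\to c$ monomial and $a\colon\Theta c\to z$. This sum is a linear combination of monomial maps by the preceding paragraph. Its difference from $h$ vanishes on $W_0$. Thus $W$ is ample.
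\end{proof}

\begin{Cor}\label{key}
Let $X$ be a pointed $L$-set. After thickening twice, and writing $\Theta$ for the composite of the two functors, there are an ample complex $W$ all of whose cells are retracts and a pointed map $q\colon W\to\Theta X$ such that $\lin W\to\Theta\lin X$ is a split epimorphism with projective kernel.
\end{Cor}
\begin{proof}
By Lemma~\ref{sparse}, $X$ has a cover that is a complex. Proposition~\ref{borel} then gives a complex whose cells are retracts. By Lemma~\ref{sparse} again, this complex has an ample cover that is a complex. Apply Proposition~\ref{borel} to it and compose the two maps.
\end{proof}

\section{The realization theorem}
We first encode the standard filtrations of the projective modules by a category with zero arrows. The following proposition holds for every split quasi-hereditary algebra. It is in the spirit of the exact Borel subalgebras of Koenig, K\"ulshammer and Ovsienko~\cite{KKO}, but we need a multiplicative basis and give a direct construction.

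\begin{Prop}\label{monomialborel}
Let $A$ be a split quasi-hereditary algebra with $n$ simple modules. There are a finite category $B$ with zero arrows, on the objects $1,\ldots,n$, and a functor $\pi\colon B\to\proj A$ preserving zero arrows, such that:
\begin{enumerate}
\item $B(h,h)=\{0,1\}$ and $B(i,h)=\{0\}$ for $i>h$;
\item $\pi(h)\in\PP_h$ and $\pi(h)/\pi(h)I_{h-1}\cong\Delta_h$;
\item for $i\leq h$, the non-zero arrows $i\to h$ induce an isomorphism
\[\bigoplus_{0\neq p\in B(i,h)}\pi(i)/\pi(i)I_{i-1}\longrightarrow\pi(h)I_i/\pi(h)I_{i-1}.\]
\end{enumerate}
\end{Prop}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We require in addition that $B$ be cancellative, in the sense that $sp=sp'\neq0$ or $ps=p's\neq0$ implies $p=p'$. Let $\bar B$ and $\bar\pi$ be given for $A/I_1$, on the objects $2,\ldots,n$. Let $E_h\to\bar\pi(h)$ be a projective cover over $A$. Its kernel $E_hI_1$ is isomorphic to $P_1^{a_h}$ for some $a_h$.

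For $j\geq2$, let $\pi(j)$ consist of the families $(v,(w_p))$ in which $v\in\bar\pi(j)$ and, for each non-zero arrow $p\colon j\to h$ of $\bar B$, the element $w_p\in E_h$ lifts $\bar\pi(p)v$. An arrow $t\colon j\to j'$ acts by
\[(v,(w_p)_p)\longmapsto(\bar\pi(t)v,(w_{st})_s),\]
where $w_0=0$. This defines a functor on $\bar B$. The coordinate indexed by the identity is a surjection $\pi(j)\to E_j$ whose kernel is a direct sum of copies of $P_1$. Hence $\pi(j)\in\PP_j$.

The kernel of $\pi(j)\to\bar\pi(j)$ is a direct sum of copies of $P_1$, indexed by the pairs $(p,\alpha)$ with $0\neq p\colon j\to h$ and $1\leq\alpha\leq a_h$. It therefore equals $\pi(j)I_1$. Put $\pi(1)=P_1$, and let the non-zero arrows of $B(1,j)$ be the inclusions of these summands. By cancellativity, $t\circ(p,\alpha)$ is $(s,\alpha)$ if $p=st$ for some $s$, and is zero otherwise. Thus $B$ is a category, and this formula shows that it is again cancellative. Conditions (1)--(3) hold by construction for $i=1$, and by induction for $i\geq2$.
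\end{proof}

We can now prove our main result.

\begin{Thm}\label{main}
Let $k=\QQ(\mu)$ and let $A$ be a split $k$-algebra that is left or right strongly quasi-hereditary. Then there is a finite regular monoid $S$, each of whose maximal subgroups is trivial or isomorphic to $\mu$, such that a direct factor of $kS$ is Morita equivalent to $A$. The equivalence takes the canonical standard modules of this factor to the standard modules of $A$.

If $\mu$ is trivial, then $S$ is aperiodic and $\QQ S$ is Morita equivalent to $A\times\QQ^r$ for some $r$.
\end{Thm}
\begin{proof}
Passing to opposite algebras and monoids if necessary, we may assume that $A$ is left strongly quasi-hereditary. Take $B$ and $\pi$ from Proposition~\ref{monomialborel}. For $j=1,\ldots,n$ we construct a model $\C$ with the following data.
\begin{enumerate}
\item[(a)] There is an equivalence $\proj\C\simeq\PP_j\times\proj k^r$ for some $r$. Write $F$ for its composite with the projection to $\PP_j$, extended to a right exact functor from $\C$-modules to $A$-modules.
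\item[(b)] Each $F(c/\lin{\partial c})$ is zero or one of $\Delta_1,\ldots,\Delta_j$.
\item[(c)] There is a functor $h\mapsto X_h$, preserving zero arrows, from the full subcategory of $B$ on the objects $h>j$ to pointed $L$-sets, and there are isomorphisms $\lin{X_h}\cong\Hom_A(F(-),\pi(h))$, natural in $h$.
\end{enumerate}
For $j=1$, take the model with one object and put $X_h=B(1,h)$. The case $j=n$ gives the theorem by Proposition~\ref{monoid}.

Suppose that the data have been constructed for some $j<n$. By Theorem~\ref{thick}, they are inherited by a thickening if we replace each $X_h$ by $\Theta X_h$. So by Corollary~\ref{key} we may assume that there are an ample complex $W$ whose cells are retracts, a pointed map $q\colon W\to X_{j+1}$ and a decomposition
\[\lin W=U\oplus P,\qquad U=\lin{X_{j+1}}=\Hom_A(F(-),Q),\qquad Q=\pi(j+1),\]
in which $P$ is projective and $q$ is the identity on $U$. Let $\varphi\colon Q\to Q'$ be as in Lemma~\ref{reflect}. Using (a), we regard $Q'$ as a projective $\C$-module and $\varphi$ as a homomorphism $U\to Q'$. Add to $W$ a free $L$-set, sent by $q$ to the base points, so that $Q'\oplus P$ becomes free. Then $Q'\oplus P$ is dual to $\lin Y$ for a free $R$-set $Y$.

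As $W$ is ample, the pairing $\beta=\varphi\oplus1_P$ of $Y$ with $W$ has the form~\eqref{pairing} with $\beta_0=0$. We pad the sum with some terms that contribute nothing. For each cell of $W$, include a term with $g_t=0$ in which $f_t$ sends that cell to an identity. For each generator of $Y$, include a term with $f_t=0$ in which $g_t$ sends that generator to an identity. Lemma~\ref{higman} gives a monomial pairing of $Y\sqcup G^*$ with $W\sqcup G$. Use it to glue a new largest object $z$ to $\C$, obtaining a Reedy category $\C^+$.

The category $\C^+$ is a model. Indeed, (M1) holds by parts (2) and (3) of Lemma~\ref{higman}, (M2) holds because $W\sqcup G$ is a complex, and (M3) holds because $\partial^*z$ is free.

By Lemma~\ref{higman}(1), the homomorphism along which $z$ is glued is isomorphic to
\[\varphi\oplus1_E\colon U\oplus E\longrightarrow Q'\oplus E,\qquad E=P\oplus\lin G.\]
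If we extend $q$ by sending $G$ to the base points, then it is still the identity on this copy of $U$. Now consider the object $Q\oplus E$ of $\PP_{j+1}\times\proj k^r$. The maps to it from the objects of $\C$ form the module $U\oplus E$. The maps from it to those objects form the dual of $Q'\oplus E$, by Lemma~\ref{reflect}. The pairing between them is $\varphi\oplus1_E$. By~\eqref{strat} and Proposition~\ref{monomialborel}(2), its endomorphism ring is the direct sum of $k$ and the tensor product of these two modules. Hence $z\mapsto Q\oplus E$ extends the equivalence in (a) to
\[\proj\C^+\simeq\PP_{j+1}\times\proj k^r.\]
Moreover, $F(z/\lin{\partial z})=Fz/(Fz)I_j\cong\Delta_{j+1}$. This establishes (a) and (b) for $j+1$.

It remains to establish (c). For $h>j+1$, form $X_h^+$ from $X_h$ by adding one cell of type $z$ for each non-zero arrow $p\in B(j+1,h)$. Its proper faces are prescribed by the pointed map
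\[\partial z\xrightarrow{\ q\ }X_{j+1}\xrightarrow{\ p\ }X_h.\]
This construction is functorial in $h$. Since $E$ is a projective $\C$-module, $q\colon U\oplus E\to U$ is induced by a map $\bar q\colon Fz\to Q$ that is the identity on $Q$. Write $\mathcal H=\Hom_A(F(-),-)$ for the resulting exact functor from $A$-modules to $\C^+$-modules. Sending the new cell $p$ to $\pi(p)\bar q$, and the old cells as in (c), we obtain a natural homomorphism
\[\lin{X_h^+}\longrightarrow\mathcal H(\pi(h))=\mathcal H(\pi(h)I_{j+1}).\]
By~\eqref{strat}, it takes the submodule generated by the old cells isomorphically to $\mathcal H(\pi(h)I_j)$. On the quotients it is the map
\[\bigoplus_{0\neq p\in B(j+1,h)}z/\lin{\partial z}\longrightarrow\mathcal H(\pi(h)I_{j+1}/\pi(h)I_j).\]
This is an isomorphism by Proposition~\ref{monomialborel}(3), because $\bar q$ identifies $z/\lin{\partial z}$ with $\mathcal H(Q/QI_j)$. The induction is complete.
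\end{proof}

\section{Examples}
We close with some classes of algebras to which Theorem~\ref{main} applies.

\subsection{Directed monoids}
A regular monoid is directed over $\QQ$, in the sense of~\cite{MS}, if all its standard modules are projective. The Morita types of the split algebras of such monoids can now be described up to semisimple factors.

\begin{Cor}\label{directed}
The following are equivalent for a split $\QQ$-algebra $A$.
\begin{enumerate}
\item The quiver of $A$ is acyclic.
\item For some $r$, the algebra $A\times\QQ^r$ is Morita equivalent to the algebra of a finite directed regular monoid.
\end{enumerate}
The monoid in (2) can be taken to be aperiodic.
\end{Cor}
\begin{proof}
If every standard module is projective, then $\Hom(P_i,P_j)=0$ for $i<j$ and $\End(P_j)$ is a division algebra. Thus (2) implies (1). Conversely, if the quiver is acyclic, order the vertices so that $\Hom(P_i,P_j)=0$ for $i<j$. Then $\Delta_j=P_j$ for all $j$, and $A$ is right strongly quasi-hereditary. The monoid given by Theorem~\ref{main} has projective standard modules.
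\end{proof}

In particular, every path algebra of an acyclic quiver and every incidence algebra of a finite poset occurs. So does every triangular algebra with rational relations, of any representation type. Hence a description, up to Morita equivalence, of the algebras of directed regular monoids of finite or tame type has to include all such triangular algebras of that type.

\subsection{Complex blocks}
Over the complex numbers there is an arithmetic restriction on the blocks of a monoid. For our class of algebras it is the only one.

\begin{Thm}\label{complex}
Let $A$ be a connected basic complex algebra that is left or right strongly quasi-hereditary. The following are equivalent.
\begin{enumerate}
\item $A$ is Morita equivalent to a block of the algebra of a finite monoid.
\item $A$ is Morita equivalent to a block of the algebra of a finite regular monoid with cyclic maximal subgroups.
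\item $A$ has a presentation by its quiver and relations with coefficients in a cyclotomic field.
\end{enumerate}
In particular, this holds for connected basic algebras with an acyclic quiver, and for those of global dimension at most two.
\end{Thm}
\begin{proof}
Clearly (2) implies (1). Let $S$ be a finite monoid. By Brauer's theorem, some cyclotomic field $k$ splits all its maximal subgroups. The endomorphism ring of a simple $kS$-module is that of the corresponding simple module for a maximal subgroup~\cite[Chapter~5]{Sbook}, so $kS$ is split. Its basic algebra is thus given by a quiver with relations over $k$, and extending scalars shows that (1) implies (3).

Assume (3), so that $A=\CC\otimes_kA_0$ for a split algebra $A_0$ over a cyclotomic field $k$. The formation of the ideals $I_j$ and of the standard modules commutes with extension of scalars, and projectivity descends. Hence $A_0$ is left or right strongly quasi-hereditary, and Theorem~\ref{main} gives (2). The final assertion follows from the proof of Corollary~\ref{directed} and from the theorem that algebras of global dimension at most two are left strongly quasi-hereditary~\cite{Tsukamoto}.
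\end{proof}

For example, consider the canonical algebra of tubular type $(2,2,2,2)$ with parameter $\lambda\neq0,1$. Its quiver consists of four paths $p_1,\ldots,p_4$ of length two from a source to a sink, and its relations are $p_3=p_1+p_2$ and $p_4=p_1+\lambda p_2$. The four paths span four lines in a plane, with cross-ratio $\lambda$ in a suitable order. These lines are defined over the field of definition of any quiver presentation. By Theorem~\ref{complex}, the algebra is Morita equivalent to a block of a finite regular monoid exactly when $\lambda$ lies in a cyclotomic field. Thus $\lambda=\sqrt2$ occurs and $\lambda=\sqrt[3]2$ does not.

\subsection{Derived categories}
Let $V$ be a smooth projective variety over $\QQ$ whose bounded derived category has a full strong exceptional collection. The endomorphism algebra of the collection is split, has an acyclic quiver, and is derived equivalent to $V$~\cite{Bondal}. By Corollary~\ref{directed}, there is a finite aperiodic regular monoid $S$ with
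\[D^b(\mathrm{mod}\text{-}\QQ S)\simeq D^b(\operatorname{coh}V)\times D^b(\mathrm{mod}\text{-}\QQ^r).\]
This applies to every projective space~\cite{Beilinson}.

\subsection{Other quasi-hereditary algebras}
The hypothesis of Theorem~\ref{main} is not necessary. A direct product of regular monoids is regular, so the tensor product of two algebras covered by the theorem is again Morita equivalent to a direct factor of the algebra of a regular monoid. Such a product can have standard modules of large projective dimension on both sides. Our proof uses the hypothesis to make $\partial^*z$ free at each step, and so to maintain (M3). We do not know whether every split quasi-hereditary algebra over a cyclotomic field is Morita equivalent to a direct factor of the algebra of a finite regular monoid.

\end{document}
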